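\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\numberwithin{equation}{section}

\begin{document}

\title[Rank one rescaling and spectral discontinuity]{Rank One Rescaling and Spectral Discontinuity in Banach Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Brits proved that if a perturbation from the socle of a semisimple Banach algebra fills a hole of the spectrum, then the spectrum function is discontinuous at the perturbed element. His argument depends on Aupetit's Scarcity Theorem. We give a short algebraic proof: choose as few rank one perturbations as will reopen part of the hole, and shrink them one at a time. We also give a direct proof of his theorem on adjoining an inessential ideal, and extend the discontinuity theorem to inessential perturbations in arbitrary Banach algebras.
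\end{abstract}

\maketitle

\section{Introduction}

All Banach algebras in this note are complex and have an identity $\mathbf 1$. We write $\sigma(x)$, or $\sigma_A(x)$, for the spectrum of an element $x$ of a Banach algebra $A$. Continuity of the spectrum function $x\mapsto\sigma(x)$ refers to the Hausdorff distance. By the work of Newburgh \cite{new51}, this function is upper semicontinuous, and it is continuous wherever the spectrum is totally disconnected. It need not be continuous elsewhere. Let $T_t$ be the bilateral weighted shift with one weight equal to $t$ and all the others equal to $1$. Then $\sigma(T_t)$ is the unit circle for $t\neq0$, whereas $\sigma(T_0)$ is the closed unit disk. This example, attributed to Lumer, appears in Halmos's book \cite{hal67}; see also Aupetit \cite[p.~106]{aup77}.

A \emph{hole} of $\sigma(x)$ is a bounded component of $\mathbb C\setminus\sigma(x)$. Brits \cite[Theorem 2.1]{bri11} showed that the example is an instance of a general fact: if $A$ is semisimple, $a$ lies in the socle of $A$, and $\sigma(x+a)$ contains a hole of $\sigma(x)$, then the spectrum function is discontinuous at $x+a$. He deduced that every element whose spectrum has a hole can be perturbed to a point of discontinuity in a suitable extension of the algebra \cite[Theorem 2.2]{bri11}. His proof of the first theorem starts from the Scarcity Theorem \cite[Theorem 3.4.25]{aup91}, which rests on potential theory. This splits the spectrum of $(\lambda-x)^{-1}a$ into holomorphic branches, which are then controlled by the identity theorem and by several pigeonhole and compactness arguments.

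For operators on a separable Hilbert space the first theorem also follows from Conway and Morrel's description of the points of spectral continuity \cite{conmor79}, and Burlando \cite{bur88} studies such points for operators on Banach spaces. Both papers work within Fredholm theory. Recent results on the effect of rank one operators on holes can be found in \cite{bdkmp26, han26}. For abstract algebras we know of no earlier proof besides that of Brits.

Our purpose is to show that no function theory is needed. The proof of Theorem~\ref{T:main} uses the formula for the inverse of a rank one perturbation and the fact that spectra are closed. The idea is not to insist on approaching $x+a$ in the direction of $a$. We use instead a shortest sum of rank one elements that removes some point of the hole from the spectrum. Because the sum is shortest, each summand behaves like the exceptional weight of $T_t$: it matters only that it is not zero. Counting rank one summands is the algebraic notion of rank studied by Bre\v sar and \v Semrl \cite{brese98}, and for operators our choice corresponds to the familiar passage to points of least nullity in a Fredholm domain \cite{gohkre60}. Theorem~\ref{T:ext} is the extension theorem of Brits. Section~3 is a supplement, and nothing before it depends on it.

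We say that $b\in A$ has \emph{rank one} if $b\neq0$ and $bAb\subseteq\mathbb Cb$. Non-zero scalar multiples of $b$ then have rank one too. The \emph{socle}, $\soc(A)$, of a semisimple Banach algebra is the sum of its minimal left ideals. Each of these has the form $Ap$, where $p$ is an idempotent with $pAp=\mathbb Cp$ \cite[\S\S30--31]{bondun73}. Since $(cp)A(cp)\subseteq c(pAp)=\mathbb Ccp$ for $c\in A$, \emph{every element of the socle is a finite sum of rank one elements}. This is all we need to know about the socle. An ideal is \emph{inessential} if the spectrum of each of its elements has no accumulation point other than $0$.

\section{Rescaling and spectral discontinuity}

Let $v,b\in A$, where $b$ has rank one. Then
\begin{equation}\label{E:scale}
\lambda\in\sigma(v)\setminus\sigma(v+b)\quad\Longrightarrow\quad\lambda\notin\sigma(v+tb)\ \text{ for all } t\in\mathbb C\setminus\{0\}.
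\end{equation}
This is the classical Sherman--Morrison computation. Put $u=\lambda-v-b$ and $e=u^{-1}b$. We have $bu^{-1}b=\tau b$ for some $\tau\in\mathbb C$, so $e^2=\tau e$. Hence
\[
\lambda-v-(1+s)b=u(\mathbf 1-se),\qquad (\mathbf 1-se)^{-1}=\mathbf 1+\frac{s}{1-s\tau}\,e\quad\text{if } s\tau\neq1.
\]
Thus $\lambda\in\sigma(v+(1+s)b)$ for at most one value of $s$. By hypothesis $s=-1$ is such a value, and \eqref{E:scale} follows.

\begin{theorem}\label{T:main}
Let $A$ be a semisimple Banach algebra, $x\in A$ and $a\in\soc(A)$. If $\sigma(x+a)\setminus\sigma(x)$ contains a non-empty open set $H\subseteq\mathbb C$, then the spectrum function is discontinuous at $x+a$.

In particular, it is discontinuous at $x+a$ if $\sigma(x+a)$ contains a hole of $\sigma(x)$, and at $x$ if $\sigma(x)$ contains a hole of $\sigma(x+a)$.
\end{theorem}

\begin{proof}
Put $z=x+a$. Choose rank one elements $b_1,\dots,b_n$, with $n$ as small as possible, such that the open set
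\[
U=H\setminus\sigma(z+b_1+\dots+b_n)
\]
is not empty. A choice exists because $-a$ is a sum of rank one elements and $\sigma(z-a)$ misses $H$. Also $n\geq1$, because $H\subseteq\sigma(z)$.

Fix $\lambda\in U$ and $t\neq0$, and replace $b_1,\dots,b_n$ by $tb_1,\dots,tb_n$ one at a time. The $k$th step leads from $v_k+b_k$ to $v_k+tb_k$, where
\[
v_k=z+\sum_{j<k}tb_j+\sum_{j>k}b_j .
\]
Only $n-1$ rank one elements have been added to $z$ to form $v_k$, so $\lambda\in\sigma(v_k)$ by the minimality of $n$. Hence, by \eqref{E:scale}, if $\lambda$ is outside the spectrum before the step, it is outside the spectrum after it. After $n$ steps we have, with $b=b_1+\dots+b_n$,
\[
U\cap\sigma(z+tb)=\emptyset\qquad\text{for all } t\neq0 .
\]
But $U\subseteq\sigma(z)$. If $\delta>0$ is the radius of a disk in $U$, the Hausdorff distance between $\sigma(z+tb)$ and $\sigma(z)$ therefore remains at least $\delta$ as $t\to0$.

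The last assertion follows on replacing $(x,a)$ by $(x+a,-a)$.
\end{proof}

In \cite[Theorem 2.1]{bri11} the hypothesis of the last assertion is worded as saying that a hole of $\sigma(x+a)$ is not a hole of $\sigma(x)$. As the discussion preceding that theorem indicates, this is to be read as saying that $\sigma(x)$ fills the hole. The literal reading would be false. Indeed, let $\mathbb T$ be the unit circle, $A=C(\mathbb T\cup\{0\})$, $x(\zeta)=\zeta$, and let $a\in\soc(A)$ be the indicator function of $\{0\}$. The open unit disk is a hole of $\sigma(x+a)=\mathbb T$ and is not a hole of $\sigma(x)=\mathbb T\cup\{0\}$, yet the spectrum function is continuous on all of $A$.

We turn to the extension theorem. The algebra below is the one constructed by Brits, and the plan of filling a hole by means of the maximum principle and the Hahn--Banach theorem is also his. We apply these to resolvents rather than to powers, which fills all the holes at once. Discontinuity then comes straight from \eqref{E:scale}.

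\begin{theorem}\label{T:ext}
Every semisimple Banach algebra $Y$ is a unital subalgebra of a semisimple Banach algebra $A$ for which the following hold.
\begin{itemize}
\item[(a)] Each $y\in Y$ has the same norm and the same spectrum in $A$ as in $Y$.
\item[(b)] There is a closed inessential ideal $I$ of $A$ with $A/I$ isometrically isomorphic to $Y$.
\item[(c)] If $y\in Y$ and $\mathbb C\setminus\sigma(y)$ is disconnected, then there is a rank one element $w\in I$ such that the spectrum function of $A$ is discontinuous at $y+w$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal L(Y)$ be the algebra of bounded operators on $Y$, let $K\subseteq\mathcal L(Y)$ be the closure of the finite rank operators, and let $L_y$ denote left multiplication by $y$. Give $A=Y\times K$ the norm $\|(y,S)\|=\|y\|+\|S\|$ and the product
\[
(y,S)(y',S')=(yy',\,L_yS'+SL_{y'}+SS').
\]
Then $A$ is a Banach algebra with identity $(\mathbf 1,0)$, and
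\[
q(y,S)=y,\qquad \pi(y,S)=L_y+S
\]
define unital homomorphisms with $\ker q\cap\ker\pi=\{0\}$. As $q$ is onto $Y$, we have $q(\rad A)\subseteq\rad Y=\{0\}$. As $\pi(A)$ contains all rank one operators, $\pi$ is an irreducible representation, so $\pi(\rad A)=\{0\}$. Thus $A$ is semisimple.

(a) Identify $y$ with $(y,0)$. This embedding is isometric, and it preserves spectra because the homomorphism $q$ is a left inverse for it.

(b) Let $I=\ker q$. Clearly $I$ is closed and $q$ induces an isometry of $A/I$ onto $Y$. If $S\in K$ and $\lambda\notin\sigma(S)\cup\{0\}$, then $\lambda^{-1}(\mathbf 1,S(\lambda-S)^{-1})$ is the inverse of $\lambda-(0,S)$, as one sees by applying $q$ and $\pi$. So $\sigma_A((0,S))\subseteq\sigma(S)\cup\{0\}$. Since $S$ is compact, it follows that $I$ is inessential.

(c) Let $H\neq\emptyset$ be the union of the holes of $\sigma(y)$, let $\Omega$ be the unbounded component of $\mathbb C\setminus\sigma(y)$, and put $r_\lambda=(\lambda-y)^{-1}\in Y$ for $\lambda\in H$. Given finitely many $\lambda_j\in H$ and $\alpha_j\in\mathbb C$, the rational function $g(\zeta)=\sum_j\alpha_j\zeta/(\lambda_j-\zeta)$ has no pole on $\overline\Omega\cup\{\infty\}$. Since $\partial\Omega\subseteq\sigma(y)$, the maximum principle and the spectral mapping theorem give
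\[
\Bigl|\sum_j\alpha_j\Bigr|=|g(\infty)|\leq\max_{\sigma(y)}|g|\leq\|g(y)\|\leq\|y\|\,\Bigl\|\sum_j\alpha_jr_{\lambda_j}\Bigr\|.
\]
So $\sum_j\alpha_jr_{\lambda_j}\mapsto\sum_j\alpha_j$ is well defined and bounded. By the Hahn--Banach theorem it extends to a bounded linear functional $\phi$ on $Y$, and $\phi(r_\lambda)=1$ for all $\lambda\in H$.

Define $P\in K$ by $Pu=\phi(u)\mathbf 1$, and let $w=(0,P)\in I$. Then $w$ has rank one, since $wcw=\phi(\pi(c)\mathbf 1)\,w$ for $c\in A$. For $\lambda\in H$,
\[
\pi(y+w)r_\lambda=yr_\lambda+\mathbf 1=\lambda r_\lambda ,
\]
so $H\subseteq\sigma_A(y+w)\setminus\sigma_A(y)$. By \eqref{E:scale}, with $v=y+w$ and $b=-w$, the open set $H$ misses $\sigma_A(y+w-tw)$ for every $t\neq0$. Letting $t\to0$ proves (c).
\end{proof}

\begin{example}
Take $Y=C(\mathbb T)$ and $y(\zeta)=\zeta$. By Cauchy's formula we may use the functional $\phi(f)=-\frac1{2\pi i}\int_{\mathbb T}f(\zeta)\,d\zeta$. The operator $\pi(y+w-tw)$ then sends $\zeta^{-1}$ to $t\mathbf 1$, and $\zeta^k$ to $\zeta^{k+1}$ for every other integer $k$. So the construction reproduces, on $C(\mathbb T)$, the shifts $T_t$ of the Introduction.
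\end{example}

\section{Inessential perturbations}

The proof in \cite{bri11} yields a little more than is stated there: the discontinuity can be seen on the line through $x$ and $x+a$. The proof of Theorem~\ref{T:main} may select a different line. A separate short argument recovers this refinement, for every inessential perturbation and without semisimplicity. It uses the same auxiliary function as Brits, together with Baire's theorem and the theorem of Newburgh already quoted: the spectrum function of a Banach algebra is continuous at each element with totally disconnected spectrum (\cite{new51}; \cite[Corollary 3.4.5]{aup91}).

\begin{theorem}\label{T:iness}
Let $I$ be an inessential ideal of a Banach algebra $A$, and let $x\in A$, $a\in I$. Suppose that $\sigma(x+a)\setminus\sigma(x)$ contains a non-empty open set $H\subseteq\mathbb C$. Then there are an open disk $D\subseteq H$ and $\varepsilon>0$ such that
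\[
D\cap\sigma(x+\beta a)=\emptyset\qquad\text{whenever } 0<|\beta-1|<\varepsilon .
\]
In particular, $\beta\mapsto\sigma(x+\beta a)$ is discontinuous at $\beta=1$.
\end{theorem}

\begin{proof}
The function $f(\lambda)=(\lambda-x)^{-1}a$ maps $H$ continuously into $I$. Elements of $I$ have countable spectra, so $\lambda\mapsto\sigma(f(\lambda))$ is continuous by Newburgh's theorem. For each integer $k\geq2$ the set $W_k=\{1/\beta:0<|\beta-1|<1/k\}$ is open, and hence
\[
E_k=\{\lambda\in H:\sigma(f(\lambda))\cap W_k=\emptyset\}
\]
is closed in $H$. The sets $E_k$ cover $H$, because no $\sigma(f(\lambda))$ accumulates at $1$. By Baire's theorem some $E_k$ contains an open disk $D$. For $\lambda\in D$ and $0<|\beta-1|<1/k$, the element $\lambda-x-\beta a=(\lambda-x)(\mathbf 1-\beta f(\lambda))$ is then invertible.
\end{proof}

\end{document}
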